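\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\D}{\mathrm D}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

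\title[The zero set of a Gaussian velocity field]{Uniqueness and non-uniqueness on the zero set\\ of a Gaussian H\"older velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the differential equation driven by an autonomous Gaussian velocity field of H\"older regularity $\alpha\in(0,1)$, started on the zero set of the field. For compressible fields in any dimension, and for incompressible fields in the plane, every zero outside a meagre subset of strictly smaller Hausdorff dimension is Lyapunov stable, and is thus a point of uniqueness. For planar fields, and for gradient fields in any dimension, the points of non-uniqueness are nevertheless dense in the zero set, for every $\alpha$. For these two classes this answers a problem of Colombo, Hess-Childs and Rowan. The main tool is an a priori bound on travel times which is uniform under regularization.
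\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Peano's theorem provides solutions to the equation
\begin{equation}\label{eq:ode}
\dot X_t=u(X_t)
\end{equation}
as soon as the vector field $u$ is continuous. The example $u(x)=|x|^\alpha$ shows that H\"older continuity does not make them unique: a solution may wait at a zero of $u$ and leave it at any time. Whether this behavior is typical is a different matter, and it has been approached in several ways.
\begin{itemize}
\item Orlicz \cite{Orl} proved that uniqueness is generic, in the sense of Baire, among continuous time-dependent fields.
\item DiPerna and Lions \cite{DL} and Ambrosio \cite{Amb} constructed unique almost everywhere defined flows for fields with a weak derivative and bounded divergence.
\item Davie \cite{Dav} and Catellier and Gubinelli \cite{CG} showed that uniqueness is restored by adding an irregular path to the equation.
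\item In dimension one, Chaves, Gaw\c{e}dzki, Horvai, Kupiainen and Vergassola \cite[Section VI]{CGHKV} discussed \eqref{eq:ode} when $u$ is a fractional Brownian motion. Zeros then accumulate at the origin and block the solutions started there, while other solutions reach a neighboring zero in finite time.
\end{itemize}

A recent advance is due to Colombo, Hess-Childs and Rowan \cite{CHR}. They consider autonomous random fields on the torus $\T^d$ with regularity $C^{\alpha-}$, the basic example being the Gaussian field with independent Fourier coefficients of size $|k|^{-d/2-\alpha}$. For $\alpha>1/2$ they prove that, almost surely, all solutions are unique until they hit the zero set
\[
Z=\{x\in\T^d:\ u(x)=0\}.
\]
Their mechanism is the sweeping of the trajectory across the small scales of the field, and it disappears on $Z$. They expect ill-posedness there for all $\alpha\in(0,1)$, and they ask in \cite[Section 5, Problem 2]{CHR} for a description of the generic behavior of solutions started on $Z$, at least for Gaussian fields.

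The present paper addresses this problem. The answer has two sides, and neither depends on the value of $\alpha$. The precise statement is Theorem \ref{thm:main}.

\smallskip\noindent
$\bullet$ \emph{A generic zero is a point of uniqueness.} Suppose that the field has a non-degenerate compressible part, or is planar and incompressible. The set $Z$ has dimension $d(1-\alpha)$ near each of its points. Outside a meagre subset of strictly smaller dimension, every zero is Lyapunov stable in both directions of time. No non-constant solution enters or leaves such a zero.

\smallskip\noindent
$\bullet$ \emph{Uniqueness fails on a dense set of zeros.} Suppose that the field is planar, or is a gradient in any dimension. Then every neighborhood of every zero contains a zero from which a non-constant solution starts. This confirms the ill-posedness expected in \cite{CHR} for these fields.

\smallskip\noindent
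$\bullet$ \emph{Gradient trajectories reach $Z$ in finite time.} For a gradient field and any fixed initial point, almost surely a solution from that point hits $Z$.

\smallskip

The last two statements are the delicate ones. For a smooth approximation of $u$, it is easy to find a trajectory which becomes arbitrarily slow. The difficulty is to bound the time this takes, independently of the approximation. There are about $r^{-d(1-\alpha)}$ balls of radius $r$ on which the speed is of order $r^\alpha$, and crossing each one takes a time $r^{1-\alpha}$. We show that a suitably selected trajectory meets at most $r^{-\delta}$ of them, for any $\delta>0$. Indeed, a small change of the field in any one of these balls would stop the trajectory there, and it can stop in only one place.

This counting principle goes back to the local modifications of Aizenman and Grimmett \cite{AG}. We implement it by Cameron--Martin shifts, as is common in the percolation theory of Gaussian fields (see e.g.\ \cite{MV}). The planar trajectory is selected by Wa\.zewski's principle \cite{Waz}. The search for scales at which the field is tame near every point is inspired by Kahane's slow points, and the computation of $\dim Z$ follows the classical second moment method \cite{Kah,Pitt}.

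Two cases are not settled here. We prove nothing for incompressible fields in dimension $d\geq3$. For compressible fields in dimension $d\geq 3$ which are not gradients, we prove generic uniqueness, but we do not decide whether exceptional zeros exist.

\subsection*{Outline of the paper}
Section \ref{sec:general} introduces the fields and collects the Gaussian estimates. The main result is stated in Section \ref{sec:pres}, and its part on generic zeros is proved in Section \ref{sec:generic}. Section \ref{sec:apriori} contains the a priori bound on travel times. In Section \ref{sec:existence} we remove the regularization and construct the exceptional zeros.

\section{General estimates for Gaussian fields}\label{sec:general}

\subsection{Notation}
We fix $d\geq2$ and $\alpha\in(0,1)$, and set $s=d/2+\alpha$ and $\T^d=\R^d/\mathbb Z^d$. The relation $a\lesssim b$ means $a\leq Cb$ for a deterministic constant, which may depend on the law of the field and on the profiles introduced below. Random constants are denoted by $K$. Balls are closed, and $\dim$ is the Hausdorff dimension.

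A \emph{cell} of generation $j=j(Q)$ is a dyadic cube $Q=x_Q+[0,2^{-j})^d$. We write $\cD_j$ for the set of these cells and $Q_j(x)$ for the one containing $x$. Set
\[
\ell_j=10\sqrt d\,2^{-j},\qquad B_Q(\rho)=B(x_Q,\rho\ell_j),\qquad
X_Q(f)=\ell_j^{-\alpha}\osc_{B_Q(200)}f,
\]
where $\osc_Bf=\sup_{x,y\in B}|f(x)-f(y)|$. The diameter of $Q$ is $\ell_j/10$. We only use generations $j\geq j_*$, where $j_*$ is such that $200\ell_{j_*}<1/10$ and $\sqrt j\,\ell_j^\alpha$ is strictly decreasing for $j\geq j_*$. Two cells are \emph{adjacent} if their closures intersect and their generations differ by at most one. This defines a graph of bounded degree.

\subsection{The velocity field}
We consider the real Gaussian field
\begin{equation}\label{eq:field}
u(x)=\sum_{k\in\mathbb Z^d}(1+|k|)^{-s}\,\Sigma_kG_k\,e^{2\pi ik\cdot x}.
\end{equation}
The $G_k$ are standard complex Gaussian vectors, independent except for the relation $G_{-k}=\overline{G_k}$, with $G_0$ real. The $\Sigma_k=\Sigma_{-k}$ are real, symmetric, nonnegative matrices. Let $P_k=k\otimes k/|k|^2$.

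\begin{hypothesis}\label{hyp}
The matrices $\Sigma_k$ are uniformly bounded, and for some $c>0$ one of the following conditions holds for all $k\neq0$:
\begin{itemize}
\item[(C)] $\Sigma_k^2\geq cP_k$ \ (compressible case);
\item[(I)] $d=2$, $\Sigma_kP_k=0$ and $\Sigma_k^2\geq c(I-P_k)$ \ (planar incompressible case).
\end{itemize}
We say that $u$ is \emph{potential} if (C) holds, $\Sigma_0=0$, and $\Sigma_k=P_k\Sigma_kP_k$ for $k\ne0$. It is then the gradient of a $C^1$ function on $\T^d$.
\end{hypothesis}

Hypothesis \ref{hyp} is in force from now on. The field with independent components, $\Sigma_k=I$, satisfies (C). In the isotropic family $\Sigma_k=aP_k+b(I-P_k)$ with $a,b\geq0$, the hypothesis covers every field with $a>0$, and every non-trivial field when $d=2$.

Let $\D=\nabla$ in case (C) and $\D=\nabla^\perp=(-\partial_2,\partial_1)$ in case (I). The Cameron--Martin space $\cH$ of $u$ is read off from \eqref{eq:field}, and Hypothesis \ref{hyp} gives
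\begin{equation}\label{eq:CMnorm}
\|g\|_{H^s}\lesssim\|g\|_{\cH}\quad(g\in\cH),\qquad
\|\D\varphi\|_{\cH}\lesssim\|\D\varphi\|_{H^s}\quad(\varphi\in C^\infty(\T^d)).
\end{equation}

We recall three standard facts, for which we refer to \cite{AT,Bog}. A continuous centered Gaussian field $w$ is said to be \emph{dominated} if $\mathrm{Cov}(u)-\mathrm{Cov}(w)$ is a covariance.

First, such a field satisfies $\E|w(x)-w(y)|^2\lesssim|x-y|^{2\alpha}$. By Dudley's bound, every moment of $X_Q(w)$ is bounded uniformly in $Q$ and $w$, and almost surely
\begin{equation}\label{eq:modulus}
\osc_{B(x,r)}u\leq Kr^\alpha\sqrt{\log(1/r)}\qquad\text{for all }x\text{ and }r\leq1/2 .
\end{equation}

Second, let $N$ be a continuous seminorm with $N(g)\leq L\|g\|_\cH$. If $w$ is dominated, Gaussian concentration gives
\begin{equation}\label{eq:borell}
\PP\big(N(w)>\E N(w)+Lt\big)\leq e^{-t^2/2},\qquad t\geq0 .
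\end{equation}

Third, if $\|g\|_\cH\leq L$ and $E$ is a Borel set of fields, then
\begin{equation}\label{eq:shift}
\PP(u+g\in E)\leq e^{Lt+L^2/2}\,\PP(u\in E)+e^{-t^2/2},\qquad t\geq0 .
\end{equation}
To see this, discard the event that the Paley--Wiener integral of $g$ exceeds $Lt$, and apply the Cameron--Martin formula on its complement.

\subsection{Oscillations and bumps}
A \emph{profile} is a smooth function $\phi$ on $\R^d$ with compact support in $\{|x|<6\}$. It defines the bumps
\[
h_Q(x)=\ell_j^\alpha\,(\D\phi)\big((x-x_Q)/\ell_j\big),\qquad Q\in\cD_j .
\]
The following inequalities are forms of the usual characterizations of Besov spaces by oscillations and by atoms, see \cite{FJ}.

\begin{lemma}\label{lem:besov}
Let $p=2d/(1-\alpha)$. For $g\in\cH$, for any profile and for any finitely supported sequence $(c_Q)$,
\[
\sum_j\Big(\sum_{Q\in\cD_j}X_Q(g)^p\Big)^{2/p}\lesssim\|g\|_\cH^2,
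\qquad
\Big\|\sum_Qc_Qh_Q\Big\|_\cH^2\lesssim\sum_Qc_Q^2 .
\]
\end{lemma}

\begin{proof}
Let $g=\sum_ig_i$ be a Littlewood--Paley decomposition and $a_i=2^{is}\|g_i\|_{L^2}$, so that $\|a\|_{\ell^2}\lesssim\|g\|_\cH$. Suppose $f$ has frequencies of size $\lesssim2^i$, and let $m=\max(i,j)$. Morrey's inequality on the cells of generation $m$ and Bernstein's inequalities yield
\[
\Big(\sum_{Q\in\cD_j}\sup_{B_Q(200)}|f|^p\Big)^{1/p}\lesssim2^{md/p}\|f\|_{L^p}\lesssim2^{(m-i)d/p}\,2^{id/2}\|f\|_{L^2}.
\]
We apply this to $f=g_i$ when $i\geq j$ and to $f=\nabla g_i$ when $i<j$, and obtain
\[
\Big(\sum_{Q\in\cD_j}X_Q(g)^p\Big)^{1/p}\lesssim\sum_{i\geq j}2^{-\alpha(i-j)}a_i+\sum_{i<j}2^{-(1-\alpha)(j-i)/2}a_i .
\]
The first claim follows from Young's convolution inequality.

For the second one, let $F_j=\sum_{Q\in\cD_j}c_Qh_Q$ and $b_j^2=\sum_{Q\in\cD_j}c_Q^2$. The supports within a generation have bounded overlap, so $\|F_j\|_{H^m}\lesssim2^{j(m-s)}b_j$ for $m=0$ and for a fixed integer $m>s$. The $i$-th Littlewood--Paley block of $F_j$ therefore has $H^s$ norm $\lesssim2^{-\delta|i-j|}b_j$, with $\delta=\min(s,m-s)$. We conclude by Young's inequality and \eqref{eq:CMnorm}.
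\end{proof}

\begin{lemma}\label{lem:tame}
\emph{(i)} There is $\Lambda_0$ such that, for every dominated field $w$, every $n$ and every deterministic choice of cells $Q_j\in\cD_j$,
\[
\PP\Big(\sum_{j\leq n}X_{Q_j}(w)^2>\Lambda_0n\Big)\leq4^{-dn}.
\]
\emph{(ii)} For every $\delta>0$ there is an integer $n$ with the following property. Almost surely, for all large $j$, every connected set of $n$ cells which meets $\cD_j$ contains a cell with $X_Q(u)\leq\delta\sqrt{j(Q)}$.
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:borell} to $N=(\sum_{j\leq n}X_{Q_j}^2)^{1/2}$. Its mean is $\lesssim\sqrt n$, and $L\lesssim1$ by Lemma \ref{lem:besov}.

For (ii), fix such a set $\mathcal A$, with $j\geq2n$, and let $N=(\sum_{Q\in\mathcal A}X_Q^p)^{1/p}$. Then $\E N(u)\lesssim n^{1/p}$, and $L\lesssim1$ by Lemma \ref{lem:besov}, since $p\geq2$. If no cell of $\mathcal A$ satisfies the required bound, then $N(u)\geq\delta n^{1/p}\sqrt{j/2}$. For large $j$ this has probability at most $\exp(-c\delta^2n^{2/p}j)$, with $c>0$ independent of $n$. There are at most $C_n2^{dj}$ sets $\mathcal A$. Choose $n$ with $c\delta^2n^{2/p}\geq d$ and apply the Borel--Cantelli lemma.
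\end{proof}

\subsection{A zero-one lemma}
Let $(h_i)$ be a family in $\cH$ with $\sigma\|\sum c_ih_i\|_\cH\leq\|c\|_{\ell^2}$ for some $\sigma>0$. For any finite linear combination $\lambda$ of point evaluations,
\[
\mathrm{Var}\,\lambda(u)=\sup_{\|g\|_\cH\leq1}\lambda(g)^2\geq\sigma^2\sum_i\lambda(h_i)^2 .
\]
Hence, without changing its law, we may realize $u$ as
\begin{equation}\label{eq:split}
u=w+\sigma\sum_i\xi_ih_i ,
\end{equation}
where the $\xi_i$ are independent standard Gaussian variables and $w$ is a dominated field independent of them.

By Lemma \ref{lem:besov}, this applies to the family $(h_Q)$ of all the bumps of a profile. The series then converges uniformly, and we set
\[
f_j=\sigma\sum_{j(Q)\geq j}\xi_Qh_Q,\qquad u_j=u-f_j .
\]
Let $\cG_j$ be the $\sigma$-field generated by $w$ and the $\xi_Q$ with $j(Q)<j$. The field $u_j$ is $\cG_j$-measurable, and $f_j$ is independent of $\cG_j$.

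\begin{lemma}\label{lem:01}
Let $U\subset\T^d$ be open and let $E$ be an event determined by $u$. Assume that for every $\Lambda$ there is $q>0$ such that, for all $j$ and all $Q\in\cD_j$ with $B_Q(200)\subset U$,
\[
\PP(E\mid\cG_j)\geq q\quad\text{a.s. on the event}\quad\Big\{\sup_{B_Q(200)}|u_j|\leq\Lambda\ell_j^\alpha\Big\}.
\]
Then $E$ holds almost surely on $\{Z\cap U\neq\emptyset\}$.
\end{lemma}

\begin{proof}
For $Q\in\cD_j$ let $Y_Q=\ell_j^{-\alpha}\sup_{B_Q(200)}|f_j|$. We have
\begin{equation}\label{eq:Y}
Y_Q\lesssim\sum_{i\geq j}2^{-\alpha(i-j)}\max\big\{|\xi_{Q'}|:\ Q'\in\cD_i,\ B_{Q'}(6)\cap B_Q(200)\neq\emptyset\big\}.
\end{equation}
The maximum is over $\lesssim2^{d(i-j)}$ variables, so $\E Y_Q^2\lesssim1$. Moreover, \eqref{eq:Y} shows that $(\sum_jY_{Q_j}^2)^{1/2}\lesssim\|\xi\|_{\ell^2}$ for any choice of $Q_j\in\cD_j$. Gaussian concentration for the sequence $\xi$ therefore gives the estimate of Lemma \ref{lem:tame}(i) for $Y$ as well, with a larger $\Lambda_0$.

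There are $2^{dn}$ chains $(Q_j(z))_{j\leq n}$. By the Borel--Cantelli lemma, almost surely, for all large $n$ and all $z$,
\[
\sum_{j\leq n}\big(X_{Q_j(z)}(u)^2+Y_{Q_j(z)}^2\big)\leq2\Lambda_0n .
\]
Thus every $z$ satisfies $X_{Q_j(z)}(u)+Y_{Q_j(z)}\leq\Lambda:=3\sqrt{\Lambda_0}$ for infinitely many $j$. If $z\in Z\cap U$, then $|u_j|\leq\Lambda\ell_j^\alpha$ on $B_{Q_j(z)}(200)$ for these $j$. Hence $\limsup_j\PP(E\mid\cG_j)\geq q$ almost surely on $\{Z\cap U\ne\emptyset\}$. By L\'evy's zero-one law, $\PP(E\mid\cG_j)$ converges almost surely to $\mathbf 1_E$.
\end{proof}

\begin{corollary}\label{cor:pattern}
Fix a profile and $\theta>0$. Almost surely, for every open set $U$ which meets $Z$, there are $j$, $Q\in\cD_j$ and $\lambda>0$ such that $B_Q(200)\subset U$ and
\[
|u-\lambda h_Q|\leq\theta\lambda\ell_j^\alpha\quad\text{on }B_Q(200).
\]
\end{corollary}

\begin{proof}
It is enough to treat $U$ in a countable base, and we check the assumption of Lemma \ref{lem:01}. The field $f_j-\sigma\xi_Qh_Q$ is independent of $(\cG_j,\xi_Q)$. By the bound \eqref{eq:Y}, it is at most $C\ell_j^\alpha$ on $B_Q(200)$ with probability at least $1/2$. If in addition $\sigma\xi_Q\geq(\Lambda+C)/\theta$, we may take $\lambda=\sigma\xi_Q$.
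\end{proof}

\section{Stagnation points I: Presentation}\label{sec:pres}

A solution of \eqref{eq:ode} is a $C^1$ curve satisfying the equation. Since $u$ is continuous on $\T^d$, every solution can be extended to all of $\R$, possibly in several ways.

\begin{definition}
A point $z\in Z$ is \emph{stable} if for every $\delta>0$ there is $\delta'>0$ such that all solutions with $|X_0-z|<\delta'$ satisfy $|X_t-z|<\delta$ for all $t\in\R$. It is a \emph{Peano zero} if there is a non-constant solution on $[0,\infty)$ with $X_0=z$.
\end{definition}

The only solution passing through a stable zero is the constant one. At a Peano zero, the Cauchy problem has infinitely many solutions, obtained by waiting before leaving.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $\alpha\in(0,1)$, and let $u$ be given by \eqref{eq:field} under Hypothesis \ref{hyp}.
\begin{enumerate}
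\item[(i)] There is a deterministic $\kappa>0$ such that, almost surely, the set of zeros which are not stable is meagre in $Z$ and has dimension at most $d(1-\alpha)-\kappa$, whereas
\[
\dim(Z\cap U)=d(1-\alpha)\quad\text{for every open set $U$ which meets $Z$.}
\]
\item[(ii)] Assume that $d=2$ or that $u$ is potential. Almost surely, the Peano zeros are dense in $Z$. So are the zeros which are reached in finite time by a solution started outside $Z$.
\item[(iii)] Assume that $u$ is potential, and fix $y_0\in\T^d$. Almost surely, there is a solution with $X_0=y_0$ which reaches $Z$ in finite time.
\end{enumerate}
\end{theorem}

\begin{remark}
The set $Z$ is non-empty with positive probability: take one large coefficient in \eqref{eq:split} and use Lemma \ref{lem:trap} below. It is always non-empty if $u$ is potential, or if (I) holds and $\Sigma_0=0$, since it is then the critical set of a function on the torus.
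\end{remark}

\begin{remark}
Whenever the uniqueness theorem of \cite{CHR} applies, the solution in (iii) is the only one up to its hitting time of $Z$. Almost every trajectory of a potential field then reaches $Z$. This is in contrast with the divergence-free situation of \cite{CHR}, where almost every trajectory avoids $Z$. No result of \cite{CHR} is used in our proofs.
\end{remark}

\subsection{Traps}
We fix a radial profile $\phi_0$, non-increasing in $|x|$, such that $\nabla\phi_0$ has compact support in $\{4<|x|<6\}$ and
\[
\nabla\phi_0(x)=-x/|x|\quad\text{for }4.5\leq|x|\leq5.5 .
\]
Unless stated otherwise, $h_Q$ now refers to this profile. A cell $Q\in\cD_j$ is a \emph{trap} of $u$ if, for some $\lambda>0$,
\[
|u-\lambda h_Q|\leq\tfrac1{100}\lambda\ell_j^\alpha\quad\text{on the shell}\quad A_Q=\{4\ell_j\leq|x-x_Q|\leq6\ell_j\}.
\]

\begin{lemma}\label{lem:trap}
If $Q$ is a trap of $u$, then $u$ has a zero in the interior of $B_Q(5)$, and every solution started in $B_Q(5)$ remains in $B_Q(6)$ for all positive times.
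\end{lemma}

\begin{proof}
Rescale so that $x_Q=0$ and $\ell_j=\lambda=1$. On $\{|x|=5\}$, the field $u$ is homotopic through non-vanishing fields to $\D\phi_0$, whose degree is non-zero. This gives the zero.

In case (C), $u$ points strictly inwards on $\{|x|=5.5\}$, so no solution crosses this sphere outwards. In case (I), write $u=\nabla^\perp\psi$ on $B_Q(6)$ with $\psi\in C^1$. The function $\psi$ is constant along every solution. Any two points of the shell are joined in the shell by a path of length at most $21$. Hence $\psi(x)-\psi(y)\geq\frac12-\frac{21}{100}>0$ whenever $|x|=5$ and $|y|=6$, and no solution connects these two circles.
\end{proof}

\section{Stagnation points II: Generic uniqueness}\label{sec:generic}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $W_m^\pm$ be the union of the interiors of the balls $B_Q(5)$, where $Q$ runs over the traps of $\pm u$ of generation at least $m$. By Lemma \ref{lem:trap}, a zero which belongs to $W_m^+\cap W_m^-$ for all $m$ is stable. Since $-u$ has the same law as $u$, it suffices to study the sets $Z\setminus W_m^+$.

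\step{Step 1: Category.}
By Corollary \ref{cor:pattern} and Lemma \ref{lem:trap}, every sufficiently small open set which meets $Z$ also meets $Z\cap W_m^+$. Thus $Z\setminus W_m^+$ is closed and nowhere dense in $Z$.

\step{Step 2: Upper bounds on the dimension.}
Let $n$ be large, let $Q\in\cD_n$, and write $Q_j=Q_j(x_Q)$. Consider the event
\[
E_Q=\big\{|u(x_Q)|\leq n2^{-n\alpha}\big\}\cap\big\{\text{no }Q_j\text{ with }n/4\leq j\leq n/2\text{ is a trap of }u\big\}.
\]
By \eqref{eq:modulus}, for all large $n$ the set $Z\setminus W_m^+$ is covered by the cells $Q\in\cD_n$ for which $E_Q$ holds.

Let $b_1,\dots,b_d$ be fields of the form $\D\varphi$, equal on $B(x_Q,1/10)$ to the vectors of the canonical basis. They can be obtained by cutting off linear functions $\varphi$, so their norms in $\cH$ are bounded. By Lemma \ref{lem:besov} and \eqref{eq:split}, with $\sigma$ independent of $n$ and $Q$, we may write
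\[
u=w+\sigma\sum_{n/4\leq j\leq n/2}\xi_jh_{Q_j}+\sigma\sum_{i=1}^d\zeta_ib_i ,
\]
where $w$, the $\xi_j$ and the $\zeta_i$ are independent. The points of $A_{Q_j}$ lie at a distance between $3.9\ell_j$ and $6.1\ell_j$ from $x_Q$. These shells are therefore disjoint and avoid $x_Q$. Consequently $u(x_Q)=w(x_Q)+\sigma\zeta$, and
\[
u(y)-\sigma\xi_jh_{Q_j}(y)=u(x_Q)+w(y)-w(x_Q)\qquad\text{for }y\in A_{Q_j}.
\]
Let $\Lambda=\sqrt{8\Lambda_0}$. For large $n$ we have $n2^{-n\alpha}\leq\ell_j^\alpha$ for all $j\leq n/2$. Hence $E_Q$ is contained in $\{|u(x_Q)|\leq n2^{-n\alpha}\}\cap E'$, where $E'$ is the event that no $j\in[n/4,n/2]$ satisfies both
\[
X_{Q_j}(w)\leq\Lambda\qquad\text{and}\qquad\sigma\xi_j\geq100(\Lambda+1).
\]
By Lemma \ref{lem:tame}(i), the first inequality holds for at least $n/8-1$ indices, outside an event of probability $4^{-dn}$. The second one holds for each index with a fixed positive probability, independently of $w$ and of the other indices. Thus $\PP(E')\lesssim2^{-\kappa n}$ for some $\kappa\in(0,d(1-\alpha))$.

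The event $E'$ is determined by $(w,\xi)$. Integrating first in $\zeta$, we get
\[
\sum_{Q\in\cD_n}\PP(E_Q)\lesssim2^{dn}\,(n2^{-n\alpha})^d\,2^{-\kappa n}=n^d\,2^{n(d(1-\alpha)-\kappa)} .
\]
Markov's inequality and the Borel--Cantelli lemma give $\dim(Z\setminus W_m^+)\leq d(1-\alpha)-\kappa$ for all $m$. The same computation without $E'$ gives $\dim Z\leq d(1-\alpha)$.

\step{Step 3: Lower bound on the dimension.}
Fix $\gamma\in(0,d(1-\alpha))$ and an open set $U$ in a countable base. We apply Lemma \ref{lem:01}, with the profile $\phi_0$, to the event $E=\{\dim(Z\cap U)\geq\gamma\}$.

Let $Q\in\cD_j$, let $y\in B_Q(1)$ and let $e$ be a unit vector. For $i\geq j$, let $Q'\in\cD_i$ contain $y+5\ell_ie$ in case (C), and $y+5\ell_ie^\perp$ in case (I). Then $|e\cdot h_{Q'}(y)|\geq\ell_i^\alpha/2$, and $h_{Q'}$ vanishes outside $B(y,12\ell_i)$. Taking $i=j$ shows that $\mathrm{Var}(e\cdot f_j(y))\gtrsim\ell_j^{2\alpha}$. The reverse bound follows from \eqref{eq:Y}. If $y'\neq y$ is another point of $B_Q(1)$, take the smallest $i$ with $12\ell_i<|y-y'|$. Since $f_j(y')$ does not involve $\xi_{Q'}$, we find
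\[
\mathrm{Var}\big(e\cdot f_j(y)\mid f_j(y')\big)\gtrsim|y-y'|^{2\alpha}.
\]

Now rescale $B_Q(1)$ to the unit ball, divide the fields by $\ell_j^\alpha$, and condition on $\cG_j$, assuming $|u_j|\leq\Lambda$ on this ball. The conditional density of $u(y)$ is at least $c_\Lambda>0$ on the unit ball of $\R^d$, and that of $(u(y),u(y'))$ is at most $C|y-y'|^{-d\alpha}$. The measures $\mu_k(dy)=k^d\mathbf 1_{\{|u(y)|\leq1/k\}}dy$ on the unit ball thus have conditional expected mass bounded below, and
\[
\E\Big[\iint\big(1+|y-y'|^{-\gamma}\big)\mu_k(dy)\mu_k(dy')\ \Big|\ \cG_j\Big]\leq C_\gamma .
\]
By the Paley--Zygmund and Markov inequalities, there are $q,c,C>0$, depending on $\Lambda$ and $\gamma$ but not on $j,Q,k$, such that with conditional probability at least $q$ the mass of $\mu_k$ is at least $c$ and the double integral is at most $C$. With conditional probability at least $q$, this happens for infinitely many $k$. A weak limit point is then a non-zero measure of finite $\gamma$-energy carried by $Z\cap B_Q(1)$, so that $E$ holds by Frostman's criterion. Lemma \ref{lem:01} applies, and we let $\gamma$ increase to $d(1-\alpha)$.
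\end{proof}

\section{Stagnation points III: A priori estimates}\label{sec:apriori}

\subsection{General strategy}
We treat two settings in parallel. Each comes with an open set $O$, a class of admissible fields, and a rule which selects a trajectory $\Gamma^v:[0,\infty)\to\overline O$ of every smooth admissible field $v$.

\smallskip\noindent
\textbf{Setting (P).} The field $u$ is potential, $y_0$ is a deterministic point and $O=\T^d\setminus\{y_0\}$. A continuous field is admissible if it is a gradient and does not vanish at $y_0$. The curve $\Gamma^v$ is the trajectory started at $y_0$.

\smallskip\noindent
\textbf{Setting (S).} Here $d=2$, and $O$ is the interior of a deterministic closed square $S$, with sides parallel to the axes and of length less than one. A continuous field $v$ is admissible if, on the closed sides of $S$,
\begin{equation}\label{eq:block}
v_1>0\text{ (left)},\qquad v_1<0\text{ (right)},\qquad v_2>0\text{ (top)},\qquad v_2<0\text{ (bottom)}.
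\end{equation}
Let $v$ be smooth and admissible. Parametrize the left side by $a\in[0,1]$, from bottom to top. Let $\gamma_a$ be the trajectory started at the point $a$ and stopped when it meets the top or the bottom. It cannot touch the left or right side at a positive time.

Let $I^+$ and $I^-$ be the sets of $a$ for which $\gamma_a$ ends on the top and on the bottom, respectively. By transversality they are relatively open, and the exit time is continuous on them. They are disjoint, with $1\in I^+$ and $0\in I^-$. Therefore
\[
a^*=\max\big([0,1]\setminus I^+\big)
\]
belongs to neither set, and $\Gamma^v:=\gamma_{a^*}$ stays in $O$ for all $t>0$. The number $a^*$ is upper semicontinuous in $v\in C^1$, so $\Gamma^v$ depends measurably on $v$.

\smallskip

In both settings $\Gamma^v$ starts on $\partial O$, where admissible fields do not vanish. Let $\varrho_\eta\geq0$ be a standard mollifier supported in $B(0,\eta)$, and let $u^\eta=u*\varrho_\eta$. If $u$ is admissible, so is $u^\eta$ for small $\eta$. The aim of this section is the following estimate.

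\begin{proposition}\label{prop:apriori}
In both settings, almost surely on the event that $u$ is admissible, there are $\eta_k\to0$ and a bounded sequence of times $\tau_k$ such that the fields $v_k=u^{\eta_k}$ satisfy
\[
v_k\big(\Gamma^{v_k}(\tau_k)\big)\longrightarrow0 .
\]
\end{proposition}

The proof has three parts. We first show that $\Gamma^v$ crosses only once any ball where $v$ is almost constant. We then show that adding one bump in such a ball makes the selected trajectory end there. Finally, we use \eqref{eq:shift} to count the slow cells that it visits.

\subsection{Single passage}
We say that $B(x,100\ell)$ is a \emph{flow ball} of $v$, with velocity $V\neq0$, if $|v-V|\leq|V|/100$ on it. In a flow ball, trajectories are graphs over the direction of $V$, with slope at most $1/99$.

\begin{lemma}\label{lem:single}
Let $v$ be smooth and admissible, and let $B(x,100\ell)\subset O$ be a flow ball. Between any two visits to $B(x,20\ell)$, the curve $\Gamma^v$ remains in $B(x,100\ell)$. In particular it spends a time at most $41\ell/|V|$ in $B(x,20\ell)$. In setting \emph{(S)}, the same holds for $\gamma_a$ when $a\in I^+$.
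\end{lemma}

\begin{proof}
Normalize $x=0$, $\ell=1$ and $V=e_1$. The bound on the time follows from the first assertion, since the first coordinate increases at rate at least $0.99$ in the flow ball.

In setting (P), write $v=-\nabla\psi$. The oscillation of $\psi$ on $B(0,20)$ is at most $40.4$. An excursion from $B(0,20)$ which leaves $B(0,100)$ covers a length at least $160$ in the flow ball, and so decreases $\psi$ by at least $158$. This is impossible.

In setting (S), let $\Sigma=\{0\}\times(-50,50)$, which is transversal to $v$. Every visit to $B(0,20)$ is linked to a crossing of $\Sigma$ by an arc of the trajectory contained in $B(0,30)$. It thus suffices to show that $\Sigma$ is crossed at most once.

Suppose that $\gamma_a$, with $a\in I^+$, crosses it twice. The arc between two consecutive crossings and the segment of $\Sigma$ joining them form a Jordan curve in $O$. As in the proof of the Poincar\'e--Bendixson theorem \cite[Chapter 16]{CL}, this curve separates the earlier part of $\gamma_a$ from the later part. Both parts reach $\partial S$, which is a contradiction. Finally, if $\Gamma^v$ crossed $\Sigma$ twice, so would $\gamma_a$ for $a$ slightly larger than $a^*$.
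\end{proof}

\begin{lemma}\label{lem:fast}
Let $u$ be admissible. There is $\eta_0>0$, and for every $c>0$ there is $T(c)<\infty$, such that for $\eta\leq\eta_0$ and $v=u^\eta$ the curve $\Gamma^v$ spends a time at most $T(c)$ in $\{|v|\geq c\}$.
\end{lemma}

\begin{proof}
In setting (P), with $u=-\nabla\psi$, we have $\int_0^\infty|v(\Gamma^v(t))|^2dt\leq\osc_{\T^d}\psi$.

In setting (S), for small $\eta$ the inequalities \eqref{eq:block} hold with a margin $c_0>0$ in strips of width $\delta>0$ along the sides, where $c_0$ and $\delta$ do not depend on $\eta$. The curve $\Gamma^v$ cannot enter the top or bottom strip, since it would then leave $S$. It never enters the right strip, and it leaves the left one for good by time $\delta/c_0$. The fields $u^\eta$ are equicontinuous. Hence the part of $\{|v|\geq c\}\cap S$ outside the strips is covered by a bounded number of balls $B(y,20\ell)$ centered in it, with $\ell$ independent of $\eta$, such that $B(y,100\ell)\subset O$ is a flow ball with velocity $v(y)$. We conclude by Lemma \ref{lem:single}.
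\end{proof}

\subsection{Local modification}

\begin{lemma}\label{lem:surgery}
There is $\eta_*\in(0,1)$, depending only on $\phi_0$, with the following property. Let $v$ be smooth and admissible, let $Q\in\cD_j$ with $B_Q(200)\subset O$, and let $\eta\leq\eta_*\ell_j$. Assume that $\Gamma^v$ passes through a point $y\in\overline Q$, and that $V=v(y)$ and $\lambda>0$ satisfy
\[
|v-V|\leq|V|/200\ \text{ on }B_Q(100),\qquad2|V|\leq\lambda\ell_j^\alpha\leq4|V| .
\]
Then there is $Q'\in\cD_j$ with $|x_{Q'}-x_Q|\leq11\ell_j$ such that $\tilde v=v+\lambda h_{Q'}*\varrho_\eta$ is admissible and
\[
\Gamma^{\tilde v}(t)\in B_Q(100)\quad\text{for all large }t .
\]
\end{lemma}

\begin{proof}
By an isometry and a change of units, assume that $x_Q=0$, $\ell_j=1$ and $V=e_1$. Then $|y|\leq0.1$. Write $x'=x_{Q'}$ and $B'=B(x',6)$. If $\eta_*$ is small enough, then for any $Q'$ as in the statement, $\tilde v=v$ outside the interior of $B'$, and
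\begin{equation}\label{eq:vtilde}
\tilde v=\bar v+\mu\,\D\phi_0(\cdot-x'),\qquad|\bar v-e_1|\leq1/100\ \text{ on }B(0,100),
\end{equation}
with $2\leq|\mu|\leq4$ and $\mu>0$ in case (C). In particular $\tilde v$ is admissible.

\step{Step 1: Setting (P).}
We take $Q'=Q$, and write $x=(x_1,x_\perp)$. Let $z$ be the first point of $\Gamma^v$ in $B'$, so that $|z|=6$. By Lemma \ref{lem:single}, the arc from $z$ to $y$ lies in the flow ball. Therefore $z_1\leq0.1$ and $|z_\perp|\leq0.2$, which forces $z_1<0$.

The curves $\Gamma^{\tilde v}$ and $\Gamma^v$ coincide up to $z$. Now $\nabla\phi_0(x)$ is a nonnegative multiple of $-x$. By \eqref{eq:vtilde}, as long as $x_1\leq0$, the modified trajectory satisfies $\dot x_1\geq0.99$, and $|x_\perp|$ grows at rate at most $0.01$. It thus reaches $\{x_1=0\}$ with $|x_\perp|\leq0.3$. It can never leave $B(0,5)$ afterwards, since $\tilde v\cdot x/|x|\leq1.01-2<0$ when $|x|=5$.

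\step{Step 2: Setting (S), position of the bump.}
Let $\Omega$ be the set of points of $O$ which lie on some $\gamma_a$ with $a\in(a^*,1)$, and let $\mathfrak a:\Omega\to(a^*,1)$ give this label. By continuous dependence and transversality, $\Omega$ is open and $\mathfrak a$ is continuous. Note also that the union of the $\gamma_a$ over a compact subset of $I^+$ is compact.

The curve $\Gamma^v$ crosses $\Sigma=\{0\}\times(-50,50)$ at a point $(0,c)$ with $|c|\leq0.2$. The flow defines a homeomorphism from a neighborhood of $a^*$ onto a neighborhood of this point in $\Sigma$. After reflecting the second coordinate if necessary, $\Omega$ thus contains a segment $\{0\}\times(c,c')$ along which $\mathfrak a\to a^*$ at the end $c$. Take $c'\leq50$ maximal.

On this segment $\mathfrak a$ is continuous and locally injective, hence increasing. If $c'<50$, then $\mathfrak a$ has a limit $a'\in(a^*,1]$ at $c'$, and $(0,c')$ lies on $\gamma_{a'}$. We have $a'<1$, as $\gamma_1$ is reduced to a corner of $S$. So $(0,c')$ belongs to the open set $\Omega$, which contradicts maximality. Hence $c'=50$.

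Let $Q'$ be the cell containing $(0,10)$. Then $B'\subset B(0,20)$. The $v$-trajectory through any point of $B'$ meets $\Sigma$, inside the flow ball, at a height between $3$ and $17$. Therefore $B'\subset\Omega$, and $\mathcal K=\mathfrak a(B')$ is a compact subset of $(a^*,1)$.

\step{Step 3: Setting (S), the modified trajectories.}
Objects associated with $\tilde v$ carry a tilde. We claim that every $a>a^*$ satisfies the following alternative:
\begin{equation}\label{eq:alt}
a\in\tilde I^+,\qquad\text{or}\qquad\tilde\gamma_a\text{ eventually remains in }B(0,100)\text{ forever}.
\end{equation}
If $a\notin\mathcal K$, then $\tilde\gamma_a=\gamma_a$ and $a\in\tilde I^+$. If $a\in\mathcal K$, then $\tilde\gamma_a$ reaches $B'$. Suppose that it later leaves $B(0,100)$. From its last visit to $B'$ before this exit, it follows some $\gamma_{a'}$ with $a'\in\mathcal K$. By Lemma \ref{lem:single}, $\gamma_{a'}$ does not return to $B'$ after leaving $B(0,100)$. So $\tilde\gamma_a$ follows it to the top of $S$, and \eqref{eq:alt} is proved.

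Next, we show that $\mathcal K\not\subset\tilde I^+$. Otherwise, consider the set of points of $B'$ which lie on some $\tilde\gamma_a$ with $a\in(a^*,1)$. It is non-empty and relatively open in $B'$. It is also compact, since only the labels in $\mathcal K$ contribute to it. It is therefore equal to $B'$. However, by \eqref{eq:vtilde}, the field $\tilde v$ has non-zero degree on the circle $\{|x-x'|=5\}$, so it vanishes somewhere in $B'$. A zero of a smooth field lies on no non-constant trajectory, and we have reached a contradiction.

It follows that $\tilde a^*>a^*$. Since $\tilde a^*\notin\tilde I^+$, the alternative \eqref{eq:alt} gives the conclusion for $\Gamma^{\tilde v}=\tilde\gamma_{\tilde a^*}$.
\end{proof}

\subsection{The travel time}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $\ep\in(0,1)$, to be chosen in Step 1, and define the speed levels
\[
\nu_j=\ep\sqrt j\,\ell_j^\alpha,\qquad\text{so that}\qquad\nu_j/2\leq\nu_{j+1}<\nu_j .
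\]
A cell $Q\in\cD_j$ is \emph{calm} if $X_Q(u)\leq\ep\sqrt j/400$. When $v=u^\eta$ is admissible, we say that $Q\in\cD_j$ is \emph{visited} if $\Gamma^v$ passes through a point $y\in\overline Q$ with $\nu_{j+1}\leq|v(y)|\leq\nu_j$. Let $N_j^\eta$ be the number of visited cells in $\cD_j$. Let $M_j^\eta$ be the number of those which are calm and satisfy $B_Q(200)\subset O$. Both numbers are set to zero if $v$ is not admissible.

\step{Step 1: Few calm cells are visited.}
Let $\eta\leq\eta_*\ell_j$. For $Q\in\cD_j$, let $E_Q$ be the set of continuous fields $f$ such that $f*\varrho_\eta$ is admissible and its selected trajectory eventually remains in $B_Q(100)$. These balls have bounded overlap, so
\begin{equation}\label{eq:disjoint}
\sum_{Q\in\cD_j}\PP(u\in E_Q)\lesssim1 .
\end{equation}
If $Q$ is counted in $M_j^\eta$, with visited point $y$, then
\[
\osc_{B_Q(100)}v\leq\osc_{B_Q(200)}u\leq\nu_j/400\leq|v(y)|/200 .
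\]
Lemma \ref{lem:surgery} applies with $\lambda=2\ep\sqrt j$. It shows that $u+\lambda h_{Q'}\in E_Q$ for one of a bounded number of deterministic cells $Q'$. By Lemma \ref{lem:besov}, $\|\lambda h_{Q'}\|_\cH\lesssim\ep\sqrt j$. We use \eqref{eq:shift} with $t=\sqrt{2dj}$, sum over $Q$, and insert \eqref{eq:disjoint}. This gives
\begin{equation}\label{eq:count}
\E M_j^\eta\lesssim2^{C_1\ep j}\sum_{Q\in\cD_j}\PP(u\in E_Q)+2^{dj}e^{-dj}\lesssim2^{C_1\ep j},
\end{equation}
where $C_1$ does not depend on $\ep$, $j$ or $\eta$. We now fix $\ep$ so that $C_1\ep<1-\alpha$.

Let $n$ be given by Lemma \ref{lem:tame}(ii) for $\delta=\ep/400$. For large integers $J$, set
\[
\eta(J)=\eta_*\ell_{J+n},\qquad\mathcal S_J=\sum_{j\leq J+n}2^{-j(1-\alpha)}M_j^{\eta(J)} .
\]
By \eqref{eq:count}, $\sup_J\E\mathcal S_J<\infty$. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf_{J\to\infty}\mathcal S_J<\infty\quad\text{almost surely.}
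\end{equation}

\step{Step 2: Few cells are visited.}
Fix a realization for which $u$ is admissible and for which \eqref{eq:modulus}, \eqref{eq:fatou} and the conclusion of Lemma \ref{lem:tame}(ii) hold. Let $J$ be large, $\eta=\eta(J)$ and $v=u^\eta$. The speed $|v|$ is bounded below on a fixed neighborhood of $\partial O$, uniformly in $J$. Hence there is $j_0>j_*+n+1$, independent of $J$, such that Lemma \ref{lem:tame}(ii) applies to all $j\geq j_0$, and such that every visited cell of generation at least $j_0-n$ satisfies $B_Q(200)\subset O$.

Let $Q\in\cD_j$ be visited, with $j\geq j_0$. Follow $\Gamma^v$ from this visit until its speed first equals $\nu_{j-n}$ or $\nu_{j+n+1}$. This happens in finite time, by Lemma \ref{lem:fast}. During this time, the continuous path
\[
t\longmapsto\big(\Gamma^v(t),\,|v(\Gamma^v(t))|\big)
\]
is covered by finitely many of the closed boxes $\overline{Q'}\times[\nu_{i+1},\nu_i]$, where $Q'\in\cD_i$. Two such boxes intersect only if their cells are equal or adjacent. The cells whose boxes meet the path are all visited, and they form a connected set which contains $Q$ and a cell of generation $j-n$ or $j+n$.

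So $Q$ belongs to a connected set of $n$ visited cells, and one of these is calm. As the graph of cells has bounded degree, we deduce that
\begin{equation}\label{eq:NM}
N_j^\eta\leq C_n\sum_{|i-j|\leq n}M_i^\eta,\qquad j\geq j_0 .
\end{equation}

\step{Step 3: Conclusion.}
The field $v$ also satisfies \eqref{eq:modulus}. Hence there is $\theta\in(0,1)$, depending on the realization but not on $j$ or $J$, with the following property: if $|v(y)|\geq\nu_{j+1}$, then $B(y,100\theta\ell_j)$ is a flow ball with velocity $v(y)$. Indeed, the oscillation of $v$ on this ball is at most $K'\theta^\alpha\sqrt{\log(e/\theta)}\,\sqrt j\,\ell_j^\alpha$.

Let $Q\in\cD_j$ be visited, with $j\geq j_0$. The set $\overline Q\cap\{\nu_{j+1}\leq|v|\leq\nu_j\}$ is covered by at most $C\theta^{-d}$ balls $B(y,20\theta\ell_j)$ centered in it. The corresponding flow balls lie in $B_Q(200)\subset O$. By Lemma \ref{lem:single}, the time spent by $\Gamma^v$ in this set is at most
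\[
C\theta^{1-d}\ell_j/\nu_{j+1}\leq K_1\,2^{-j(1-\alpha)} .
\]
Let $\tau(J)$ be the first time at which the speed of $\Gamma^v$ is at most $\nu_J$. By Lemma \ref{lem:fast} and \eqref{eq:NM},
\[
\tau(J)\leq T(\nu_{j_0})+K_1\sum_{j=j_0}^{J}2^{-j(1-\alpha)}N_j^\eta\leq K_2(1+\mathcal S_J),
\]
where $K_2$ is finite and independent of $J$. By \eqref{eq:fatou}, $\tau(J)$ is bounded along a subsequence. Since $\nu_J\to0$, the proposition follows.
\end{proof}

\section{Stagnation points IV: Existence of Peano zeros}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
We remove the regularization, and then place settings (P) and (S) inside an arbitrary open set which meets $Z$.

\step{Step 1: Passage to the limit.}
Consider either setting, on the event that $u$ is admissible, and take $v_k$ and $\tau_k$ from Proposition \ref{prop:apriori}. The fields $v_k$ converge uniformly to $u$, and the curves $\Gamma^{v_k}$ are uniformly Lipschitz. Along a subsequence, $\tau_k\to\tau<\infty$ and $\Gamma^{v_k}$ converges locally uniformly to a curve $X$. Passing to the limit in the integral form of the equation, we see that $X$ solves \eqref{eq:ode}. Moreover
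\begin{equation}\label{eq:limit}
X_0\in\partial O,\qquad u(X_0)\neq0,\qquad X([0,\tau])\subset\overline O,\qquad u(X_\tau)=0 .
\end{equation}
If $u$ is potential, then $u(y_0)$ is a non-degenerate Gaussian vector, by (C). So $u$ is almost surely admissible in setting (P), and \eqref{eq:limit} proves (iii).

\step{Step 2: Potential fields.}
Almost surely, Step 1 applies simultaneously to all rational points $y_0$. Let $U$ be an open set which meets $Z$. By Corollary \ref{cor:pattern}, there is a trap $Q$ of $u$ with $B_Q(200)\subset U$. Choose a rational point $y_0\in B_Q(5)$. By Lemma \ref{lem:trap}, the solution in \eqref{eq:limit} stays in $B_Q(6)$. It starts outside $Z$ and reaches a point of $Z\cap U$.

\step{Step 3: Planar fields.}
Choose a profile $\phi_1$ which, in a neighborhood of $[-1,1]^2$, equals $(x_2^2-x_1^2)/2$ in case (C) and $x_1x_2$ in case (I). In both cases $\D\phi_1=(-x_1,x_2)$ on this square. Almost surely, Step 1 applies simultaneously to the countably many squares
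\[
S=x_Q+[-\ell_j,\ell_j]^2,\qquad Q\in\cD_j,\quad j\geq j_*,
\]
whenever $u$ is admissible for them. Let $U$ be an open set which meets $Z$. Corollary \ref{cor:pattern}, with the profile $\phi_1$ and $\theta=1/2$, provides such a square $S\subset U$ on which $u$ satisfies \eqref{eq:block}. By \eqref{eq:limit}, a solution started outside $Z$ reaches a point of $Z\cap U$.

\step{Step 4: Time reversal.}
Steps 2 and 3 show that the zeros reached in finite time from outside $Z$ are almost surely dense in $Z$. The field $-u$ has the same law and the same zeros as $u$, so this also holds for $-u$. If $X$ is a solution for $-u$ with $X_0\notin Z$ and $X_\tau=z\in Z$, then $t\mapsto X_{\tau-t}$ is a non-constant solution for $u$ started at $z$. Hence the Peano zeros are almost surely dense in $Z$, which completes the proof.
\end{proof}

\end{document}
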